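\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{prb}{Problem}

\title{Unit distances in normed spaces and\\ convexly independent midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_d(n)$ be the largest number of unit distances, and $D_d(n)$ the largest number of diameters, that $n$ points can span in a $d$-dimensional normed space. We prove that
\[u_3(n)=\lfloor 3n^2/8\rfloor+\lfloor (n+3)/8\rfloor\qquad\text{and}\qquad D_3(n)=\lfloor 3n^2/8\rfloor+4\]
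for all large $n$, and that the maximum norm attains both values. For $d=3$ and large $n$, this confirms a conjecture of Brass, as well as a conjecture of Makai, Martini, Nguy\^en, Soltan and Talata on antipodal pairs. The best previous upper bound was $(2/5+o(1))n^2$.

We also prove a conjecture of Swanepoel and Valtr: among $n$ points in $\R^3$, at most $(1/3+o(1))n^2$ pairs can have convexly independent midpoints. Both results rest on a lemma, valid in every dimension, that replaces the classes of a large complete multipartite configuration by segments.
\end{abstract}

\section{Introduction}

We first fix the notation. Two points of a finite set $S$ in a normed space form a \emph{unit distance} if they are at distance $1$, and a \emph{diameter} if no two points of $S$ are farther apart. We write $u_d(n)$ and $D_d(n)$ for the largest possible numbers of unit distances and of diameters, where the maximum is taken over all norms on $\R^d$ and all $n$-point sets. A list of points is \emph{convexly independent} if none of them is in the convex hull of the others. We write $E_d(n)$ for the largest number of pairs that can be chosen from $n$ points in $\R^d$ so that their midpoints are convexly independent. Finally, $T(n,r)$ is the number of edges of the $r$-partite Tur\'an graph on $n$ vertices; in particular, $T(n,4)=\lfloor 3n^2/8\rfloor$. Our main result is as follows.

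\begin{thm}\label{main}
There are absolute constants $n_0$ and $c>0$ with the following properties.
\begin{itemize}
\item[(i)] For $n\ge n_0$ we have
\[u_3(n)=\Big\lfloor \frac{3n^2}{8}\Big\rfloor+\Big\lfloor \frac{n+3}{8}\Big\rfloor\qquad\text{and}\qquad D_3(n)=\Big\lfloor \frac{3n^2}{8}\Big\rfloor+4.\]
Both values are attained by the maximum norm.
\item[(ii)] We have $E_3(n)=n^2/3+O(n^{2-c})$.
\end{itemize}
\end{thm}

The coefficient of $n^2$ was not known for any of the three quantities. In (i) it was known to be $3/8$ or $2/5$ (see Theorem~\ref{known1}), and in (ii) to be $1/3$ or $3/8$ (see Theorem~\ref{known2}). Theorem~\ref{main} follows from Proposition~\ref{constr} and Theorems~\ref{exact} and~\ref{mid} below.

The rest of the introduction has three aims. Sections~\ref{s11} and~\ref{s12} give the history of the two problems. Section~\ref{s13} describes the idea of Frankl and Kupavskii \cite{FK} on which we build, and introduces the flat families that link the two problems. Sections~\ref{s14} and~\ref{s15} contain the constructions and the full statements, one of which concerns all dimensions. The proofs are in Section~\ref{proofs}.

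\subsection{Unit distances and diameters in normed spaces}\label{s11}

In Euclidean space of dimension $d\ge 4$, the largest numbers of unit distances and of diameters are quadratic in $n$. Erd\H os \cite{Er60} found their asymptotics, and Swanepoel \cite{Sw09} described the extremal sets for large $n$. For a typical norm, in contrast, the number of unit distances is almost linear \cite{ABS}. We are concerned with the norms for which it is largest. For background, see the book of Brass, Moser and Pach \cite{BMP} and the survey of Swanepoel \cite{Sw18}.

Brass \cite{Br} solved the planar problem: $u_2(n)=\lfloor (n^2+n)/4\rfloor$ and $D_2(n)=\lfloor n^2/4\rfloor+2$ for large $n$. The following conjecture goes back to him (see \cite[Section 5]{Sw18}).

\begin{conj}\label{brass}
For every $d$ and all large $n$, both $u_d(n)$ and $D_d(n)$ are attained by the maximum norm.
\end{conj}

The question about diameters can be asked without a norm. Points $p,q\in S$ are \emph{antipodal} in $S$ if some linear functional $g$ satisfies $g(p)<g(q)$ and $g(p)\le g(x)\le g(q)$ for all $x\in S$. Every diameter is an antipodal pair. Conversely, every antipodal pair is a diameter for the norm with unit ball $\conv(S-S)$, extended to $\R^d$ if necessary. Hence $D_d(n)$ is the largest number of antipodal pairs among $n$ points in $\R^d$. In this form the problem was studied in 1991 by Makai and Martini \cite{MM1}, who proved that $\lfloor 3n^2/8\rfloor+4\le D_3(n)\le 7n^2/16$ for $n\ge 8$. Makai, Martini, Nguy\^en, Soltan and Talata \cite[Conjecture II]{MMNST} conjectured that $D_d(n)=T(n,2^{d-1})+2^{d-1}$ for $n>2^d$, and improved the upper bound in dimension three.

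\begin{thm}[\cite{MMNST}, Theorem 1.1]\label{known1}
For some $c>0$ we have $D_3(n)\le 2n^2/5+O(n^{2-c})$.
\end{thm}

The constant $2/5$ corresponds to a theorem of Csik\'os, Kiss, Swanepoel and de Wet \cite{CKSW}: there are no six sufficiently large sets in $\R^3$ such that any two points from different sets are antipodal in the union. Their theorem gives the same bound for $u_3(n)$, since a large subset of a unit sphere has a large subset of diameter at most $1$. Whether five such sets exist was left open.

More is known about segments. Non-degenerate segments $A_1,\dots,A_m$ are \emph{antipodal} if for all $i\ne j$ there is an affine function $g_{ij}$ such that
\begin{equation}\label{seg}
g_{ij}=0\text{ on }A_i,\qquad g_{ij}=1\text{ on }A_j,\qquad 0\le g_{ij}\le 1\text{ on }A_1\cup\dots\cup A_m.
\end{equation}
We always take $g_{ji}=1-g_{ij}$. Let $\sigma(d)$ be the largest number of antipodal segments in $\R^d$. Danzer and Gr\"unbaum \cite{DG} proved that $\R^d$ contains at most $2^d$ pairwise antipodal points, with equality only for the vertices of a parallelotope. Together with the parallel edges of a cube, this gives $2^{d-1}\le\sigma(d)\le 2^d$. B\'ar\'any and Soltan, and also Makai and Martini \cite{MM2}, conjectured that $\sigma(d)=2^{d-1}$. It is known that $\sigma(3)=4$, and the extremal quadruples have been described \cite{CKSW,MMNST}. What was missing is a way to pass from large finite sets to segments.

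\subsection{Convexly independent midpoints}\label{s12}

The study of $E_d(n)$ was started by Halman, Onn and Rothblum \cite{HOR} in connection with convex combinatorial optimisation. Points on the moment curve show that $E_d(n)=\binom n2$ for $d\ge 4$. In the plane, $E_2(n)=\Theta(n^{4/3})$ by the results of Eisenbrand, Pach, Rothvo\ss{} and Sopher \cite{EPRS} and of B\'ilka et al.\ \cite{Bil}. For the remaining dimension, Swanepoel and Valtr proved the following.

\begin{thm}[\cite{SV}]\label{known2}
We have $\lfloor n^2/3\rfloor\le E_3(n)\le 3n^2/8+O(n^{3/2})$.
\end{thm}

\begin{conj}[\cite{SV}]\label{svconj}
We have $E_3(n)=(1/3+o(1))n^2$.
\end{conj}

Equivalently, for some $s$ the graph $K_{s,s,s,s}$ cannot be placed in $\R^3$ with convexly independent edge midpoints. A route to this through two-point classes is proposed in \cite{SV}. The value $s=2$ itself does not work: as reported by Mart\'inez-Sandoval and Padrol \cite{MP}, Raggi and Rold\'an-Pensado found such a placement of $K_{2,2,2,2}$ by computer.

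\subsection{Flat families}\label{s13}

Frankl and Kupavskii \cite{FK} counted the pairs in a separated Euclidean point set whose distance is close to one of $k$ given values. They showed that the Tur\'an density of this problem is determined by the largest \emph{flat} clique. In a large complete multipartite subgraph they keep two points $p_i,q_i$ from each class, so that all vectors $p_j-p_i$ are almost orthogonal to $q_i-p_i$. Thus one dimension is lost at every vertex of the clique, in a direction that may depend on the vertex. To get exact results, they allow flatness to fail at a few vertices. Related arguments with tangent directions appear in \cite{CKSW,PS}.

We follow this plan in the dual space, with supporting functionals in the role of the vectors $p_j-p_i$. Let $(A_1,\dots,A_m)$ be a family of non-empty finite sets in $\R^d$, called \emph{classes}. Let $a\in A_i$ and $b\in A_j$ with $i\ne j$, and let $Y_{ij}$ be the union of the other $m-2$ classes. A linear functional $g$ is a \emph{witness of type $-$} for $(a,b)$ if
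\[g(a)=\max_{A_i}g,\qquad g(b)=\min_{A_j}g,\qquad g(b)<g(a),\qquad g(b)\le g(y)\le g(a)\ \text{ for } y\in Y_{ij}.\]
It is a \emph{witness of type $+$} for $(a,b)$ if
\[g(a)=\max_{A_i}g,\qquad g(b)=\max_{A_j}g,\qquad g(y)<\min\{g(a),g(b)\}\ \text{ for } y\in Y_{ij}.\]
The family is \emph{admissible} of a given type if every pair from different classes has a witness of that type. Passing to subsets of the classes preserves admissibility. There are two examples that matter to us.

\begin{itemize}
\item If all distances between different classes equal $1$ in some norm, then the family is admissible of type $-$. A functional $g$ of norm one with $g(a-b)=1$ is a witness.
\item If the midpoints of all pairs from different classes are convexly independent, then the family is admissible of type $+$. A functional that is larger at $(a+b)/2$ than at every other midpoint is a witness.
\end{itemize}

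We call a class \emph{flat} if it has the form $\{p-v,p,p+v\}$ with $v\ne0$. Here $p$ is its \emph{centre}, $v$ is its \emph{direction}, and $p\pm v$ are its \emph{ends}. Every witness for a pair containing $p$ vanishes on $v$, so all these witnesses lie in one hyperplane of the dual space. We use the same letter for a flat class and for the segment that it spans. The witnesses for the pairs of centres show that flat classes forming an admissible family of type $-$ are antipodal segments.

Unlike in \cite{FK}, flatness here is exact. We need this because a passage to the limit would shrink the segments to points and would turn the strict inequalities of type $+$ into weak ones. The main new step is that exact flatness can always be achieved (Lemma~\ref{flatten}).

\subsection{Constructions}\label{s14}

The lower bounds come from the usual constructions on the edges of a cube \cite{Br,MM1}. Put
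\[\Phi(n)=T(n,4)+\Big\lfloor \frac{\lceil n/4\rceil}{2}\Big\rfloor=\Big\lfloor \frac{3n^2}{8}\Big\rfloor+\Big\lfloor \frac{n+3}{8}\Big\rfloor .\]

\begin{prop}\label{constr}
We have $u_d(n)\ge D_d(n)\ge T(n,\sigma(d))$. For $n\ge 8$, the space $\R^3$ with the maximum norm contains $n$ points with $T(n,4)+4$ diameters, and $n$ points with $\Phi(n)$ unit distances.
\end{prop}

\begin{proof}
The first inequality follows by scaling. For the second, distribute $n$ points as evenly as possible among $\sigma(d)$ antipodal segments.

In $\R^3$, distribute the points as evenly as possible among the four lines $\R\times\{0,1\}^2$. For diameters, take all first coordinates in $[0,1]$, and use both $0$ and $1$ on each line. For unit distances, choose a line with $\lceil n/4\rceil$ points. Place as many of its points as possible in pairs with first coordinates $t\pm\frac12$, for distinct $t\in[0,\frac1{10}]$. Give all other points first coordinates in $[0,\frac1{10}]$. In both cases any two points on different lines are at distance $1$.
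\end{proof}

\subsection{Main results}\label{s15}

Our first theorem says that, in every dimension, the Tur\'an density is determined by segments.

\begin{thm}\label{density}
For every $d\ge2$ there is $c=c(d)>0$ such that both $u_d(n)$ and $D_d(n)$ are equal to $T(n,\sigma(d))+O(n^{2-c})$.
\end{thm}

In dimension three, large complete $4$-partite unit distance graphs turn out to be rigid.

\begin{thm}\label{rigid}
There is an absolute constant $s\ge 3$ with the following property. Let $B_1,\dots,B_4$ be finite sets in a three-dimensional normed space, each with at least $s$ points, such that any two points from different sets are at distance $1$. Then each $B_i$ lies on a line $L_i$, and these lines are distinct. After relabelling, $L_1\parallel L_2$ and $L_3\parallel L_4$, and the planes spanned by $L_1\cup L_2$ and by $L_3\cup L_4$ are distinct and parallel.
\end{thm}

This leads to the exact bounds, and hence to Conjecture~\ref{brass} for $d=3$.

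\begin{thm}\label{exact}
There is an absolute constant $n_0$ such that any $n\ge n_0$ points in a three-dimensional normed space span at most $\Phi(n)$ unit distances and at most $T(n,4)+4$ diameters. If either bound is attained, then all the points lie on four lines as in Theorem~\ref{rigid}.
\end{thm}

Our last theorem proves Conjecture~\ref{svconj}.

\begin{thm}\label{mid}
For some $s$, the graph $K_{s,s,s,s}$ cannot be placed in $\R^3$ with convexly independent edge midpoints. Consequently, $E_3(n)=n^2/3+O(n^{2-c})$ for some $c>0$.
\end{thm}

\section{Proofs}\label{proofs}

We outline the arguments before giving the details. Subsection~\ref{s21} is used in all of them. The proof of Theorem~\ref{mid} can be read directly after it.

\medskip
{\bf Subsection~\ref{s21}:} We flatten the classes one at a time. Suppose that $A_1$ is much larger than the other classes together. The conditions that the other classes impose on a witness then define a polyhedron with few generators. By the pigeonhole principle, two points of $A_1$ are served by the same generator. Mixing this generator with a witness gives a witness that is constant on the segment between the two points. Theorem~\ref{density} follows at once.

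\medskip
{\bf Proof of Theorem~\ref{rigid}:} For four antipodal segments in $\R^3$, the three functions $g_{ij}$ at each segment are linearly dependent. A double counting shows that this is only just possible, and forces the segments into two parallel planes. We then keep three classes flat and leave the fourth as it was. The three flat classes confine the fourth to a line.

\medskip
{\bf Proof of Theorem~\ref{exact}:} By stability and Theorem~\ref{rigid}, all points of large degree lie on four lines. The unit distances along each line form a matching. If one line carries two of them, then each unit distance along another line costs a unit distance between the lines.

\medskip
{\bf Proof of Theorem~\ref{mid}:} Four flat classes of type $+$ determine their six witnesses up to scalar factors. The signs of these factors define a tournament on four vertices, and no tournament is consistent with the inequalities.

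\subsection{Auxiliary lemmas}\label{s21}

We use two classical results of Erd\H os and Simonovits.

\begin{thm}[\cite{Er67,Sim}]\label{ES}
Let $F$ be a graph with chromatic number $r+1\ge3$.
\begin{itemize}
\item[(i)] There is $c>0$ such that every $F$-free graph on $n$ vertices has at most $T(n,r)+O(n^{2-c})$ edges.
\item[(ii)] Let $\gamma>0$, and let $n$ be large in terms of $F$ and $\gamma$. Then every $F$-free graph with $n$ vertices and at least $T(n,r)$ edges differs from an $r$-partite Tur\'an graph on the same vertex set in at most $\gamma n^2$ pairs.
\end{itemize}
\end{thm}

In the next lemma we view the affine functions on $\R^d$ as a vector space of dimension $d+1$.

\begin{lem}\label{colour}
For all $d$ and $M$ there is $N=N(d,M)$ with the following property. Let $C$ be a polyhedron of affine functions on $\R^d$, defined by at most $M$ non-strict linear inequalities. Then $\R^d$ can be coloured with $N$ colours so that the following holds. If $a,a'$ have the same colour, and some $g,g'\in C$ satisfy
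\[g(a)=0\ge g(a')\qquad\text{and}\qquad g'(a')=0\ge g'(a),\]
then some $f\in C$ satisfies $f(a)=f(a')\ge0$.
\end{lem}

\begin{proof}
We may assume that $C\ne\emptyset$. By the Minkowski--Weyl theorem, $C=\conv V+\cone R$, where $|V|+|R|$ is bounded in terms of $d$ and $M$. If some function in $C$ is non-negative at a point $x$, then $h(x)\ge0$ for some $h\in V$, or $r(x)>0$ for some $r\in R$. Colour $x$ with one such $h$ or $r$. Give all remaining points one additional colour.

Let $a,a'$ be as in the statement. Their colour is not the additional one, so there is $h\in C$ with $h(a)\ge0$ and $h(a')\ge0$. Indeed, if the colour is in $V$, we take the colour itself. If it is $r\in R$, we add a large multiple of $r$ to any element of $V$.

By symmetry, assume that $h(a)\ge h(a')$. Since $g'(a)\le g'(a')$, some convex combination $f$ of $h$ and $g'$ has $f(a)=f(a')$. It belongs to $C$, and $f(a')\ge0$ because $h(a')\ge0$ and $g'(a')=0$.
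\end{proof}

\begin{lem}\label{one}
For all $d$ and $r$ there is $t=t(d,r)\ge3$ with the following property. Let $(A_1,\dots,A_m)$ be an admissible family in $\R^d$ with $|A_1|\ge t$ and $|A_2|+\dots+|A_m|\le r$. Then $A_1$ can be replaced by a flat class with ends in $A_1$ so that the family remains admissible of the same type.
\end{lem}

\begin{proof}
For $j\ge2$ and $b\in A_j$, let $C_b$ be the set of affine functions $g$ that satisfy the following for all $b'\in A_j$ and $y\in Y_{1j}$:
\begin{align*}
&\text{for type }-: && g(b)\le g(b'),\qquad g(b)\le -1,\qquad g(b)\le g(y)\le 0;\\
&\text{for type }+: && g(b')\le g(b),\qquad g(y)\le g(b)-1,\qquad g(y)\le -1.
\end{align*}
This polyhedron is defined by at most $2r+1$ inequalities. If $a\in A_1$ and $g$ is a witness for $(a,b)$, then $\lambda(g-g(a))\in C_b$ for large $\lambda>0$. This function vanishes at $a$ and is non-positive on $A_1$.

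Take $t=N(d,2r+1)^r+2$. Then there are distinct $a,a'\in A_1$ that have the same colour in the colouring of Lemma~\ref{colour} for every $C_b$. So for every $b$ there is $f_b\in C_b$ with $f_b(a)=f_b(a')\ge0$. Replace $A_1$ by $\{a,(a+a')/2,a'\}$. For each point $x$ of the new class, the linear part of $f_b$ is a witness for $(x,b)$. The same functional, negated in the case of type $-$, is a witness for $(b,x)$. The witnesses for all other pairs remain valid, because the new class lies in $\conv A_1$.
\end{proof}

\begin{lem}\label{flatten}
For all $d$ and $m$ there are $s\ge s_1\ge3$ with the following property. Let $(B_1,\dots,B_m)$ be an admissible family in $\R^d$ with $|B_1|=s_1$ and $|B_i|\ge s$ for $i\ge2$. Then there are flat classes $A_i$ with ends in $B_i$ such that both $(B_1,A_2,\dots,A_m)$ and $(A_1,A_2,\dots,A_m)$ are admissible of the same type.
\end{lem}

\begin{proof}
Define $s_i=t(d,3m+s_1+\dots+s_{i-1})$ for $i=1,\dots,m$, and put $s=\max_i s_i$. Shrink each $B_i$ to $s_i$ points, and apply Lemma~\ref{one} to the classes in the order $m,m-1,\dots,1$. When class $i$ is treated, the other classes have at most $3m+s_1+\dots+s_{i-1}$ points in total, as required. The last two families obtained are those in the statement.
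\end{proof}

We also need a simple fact about norms.

\begin{lem}\label{parallel}
Let $[a,a']$ and $[b,b']$ be non-degenerate parallel segments in a normed space, such that each of $a,a'$ is at distance $1$ from each of $b,b'$. Then the segment $[b,b']-[a,a']$ lies on the unit sphere. In particular, its length $\|a-a'\|+\|b-b'\|$ is at most $2$, and some functional of norm one equals $1$ on it.
\end{lem}

\begin{proof}
Two of the vectors $b-a$, $b-a'$, $b'-a$, $b'-a'$ are the ends of this segment, and the other two lie in its relative interior. A convex function that equals $1$ at both ends of a segment and at an interior point is constant on the segment. For the last statement, take a supporting functional of the unit ball at an interior point of the segment.
\end{proof}

\subsection{Proof of Theorem~\ref{density}}\label{s22}

The lower bound is in Proposition~\ref{constr}. Let $m=\sigma(d)+1$, and take $s$ from Lemma~\ref{flatten}. Suppose that a unit distance graph in a $d$-dimensional normed space contains a complete $m$-partite graph with classes of size $s$. These classes form an admissible family of type $-$. Lemma~\ref{flatten} then gives $m$ antipodal segments, which is impossible. The upper bound now follows from Theorem~\ref{ES}~(i). \qed

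\subsection{Proof of Theorem~\ref{rigid}}\label{s23}

The description of four antipodal segments in the next lemma is due to Csik\'os, Kiss, Swanepoel and de Wet \cite{CKSW}; see also \cite{MMNST}. We give a short proof of the form that we need.

\begin{lem}\label{four}
Let $A_1,\dots,A_4$ be antipodal segments in $\R^3$, and fix any functions $g_{ij}$ as in \eqref{seg}. Then $A_2,A_3,A_4$ can be relabelled so that $A_1\parallel A_2$, $A_3\parallel A_4$, and $g_{23}$ equals $0$ on $A_1\cup A_2$ and $1$ on $A_3\cup A_4$.
\end{lem}

\begin{proof}
Let $p_i$ and $v_i$ be the centre and the direction of $A_i$. By \eqref{seg}, the lines spanned by the segments are pairwise disjoint. For distinct $i,j,k$, put
\[c_i(j,k)=c_i(k,j)=g_{ij}(p_k)\,g_{ik}(p_j)\ge0.\]
We estimate the sum of these twelve numbers in two ways.

First fix a triple $\{i,j,k\}$, and write $x=g_{ij}(p_k)$, $y=g_{jk}(p_i)$, $z=g_{ki}(p_j)$. Then
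\begin{equation}\label{tri}
\begin{split}
c_i(j,k)+c_j(k,i)+c_k(i,j)&=x(1-z)+y(1-x)+z(1-y)\\
&=1-xyz-(1-x)(1-y)(1-z)\le1.
\end{split}
\end{equation}
So the sum is at most $4$.

Next fix $i$. The affine functions that vanish on $A_i$ form a two-dimensional space, so the three functions $g_{ij}$, $j\ne i$, are linearly dependent. All three are positive at the centroid of $p_1,\dots,p_4$, so the dependence has coefficients of both signs. Hence, for some ordering $j,k,l$ of the other indices, $g_{ij}=\alpha g_{ik}+\beta g_{il}$ with $\alpha,\beta\ge0$. Evaluating at $p_k$ and $p_l$ gives $\alpha\le g_{ij}(p_k)$ and $\beta\le g_{ij}(p_l)$. Evaluating at $p_j$ then gives
\[1=\alpha g_{ik}(p_j)+\beta g_{il}(p_j)\le c_i(j,k)+c_i(j,l).\]
So the sum is at least $4$.

It follows that \eqref{tri} is an equality for every triple, and in particular $xyz=0$. Say $g_{ij}(p_k)=0$. Since $g_{ij}\ge0$ on $A_k$, it vanishes on all of $A_k$. Its linear part is therefore a non-zero functional that vanishes on $v_i,v_j,v_k$. Thus any three of the directions are linearly dependent, and the four directions span a space of dimension at most $2$.

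\medskip
{\bf Case 1:} the dimension is $1$. Projecting along $v_1$, we get four pairwise antipodal points in a plane. By the Danzer--Gr\"unbaum theorem they are the vertices of a parallelogram. Label them in cyclic order. Then $g_{23}(p_4)-g_{23}(p_1)=g_{23}(p_3)-g_{23}(p_2)=1$, so $g_{23}$ equals $0$ on $A_1$ and $1$ on $A_4$.

\medskip
{\bf Case 2:} the dimension is $2$. Let $\psi$ be a non-zero functional that vanishes on all the $v_i$. Let $H$ and $H'$ be the level planes of $\psi$ at its minimum and at its maximum over $A_1\cup\dots\cup A_4$. If $A_i$ and $A_j$ are not parallel, then $g_{ij}$ is an affine function of $\psi$. So $H\ne H'$, and one of $A_i,A_j$ lies in $H$ and the other in $H'$. Every segment is non-parallel to some other segment. Hence all four lie in $H\cup H'$, and segments in the same plane are parallel.

Three of the segments cannot lie in one of these planes, since \eqref{seg} would fail for the middle one and either of the other two. So each plane contains two segments. Let $A_2$ be the one in the plane of $A_1$. Then $A_2$ and $A_3$ are not parallel, so $g_{23}$ is constant on $H$ and on $H'$, as required.
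\end{proof}

We now prove the theorem, with $s_1$ and $s$ given by Lemma~\ref{flatten} for $d=3$ and $m=4$. The family $(B_1,\dots,B_4)$ is admissible of type $-$. Let $Z\subset B_1$ be any set of $s_1$ points. We will show that $Z$ is collinear.

By Lemma~\ref{flatten}, there are flat classes $A_1,\dots,A_4$, with ends in $Z,B_2,B_3,B_4$ respectively, such that $(Z,A_2,A_3,A_4)$ and $(A_1,A_2,A_3,A_4)$ are admissible of type $-$. Let $p_i$ be the centre of $A_i$, and let $L_i$ be its line. For $i,j\ge2$ we obtain $g_{ij}$ from a witness for $(p_j,p_i)$ in the \emph{first} family, so that $0\le g_{ij}\le1$ on all of $Z$. We obtain the functions $g_{1j}$ from the second family. Relabel as in Lemma~\ref{four}, and put $\zeta=g_{23}$. The plane $H_0=\{\zeta=0\}$ is spanned by $L_1\cup L_2$, and the plane $H_1=\{\zeta=1\}$ is spanned by $L_3\cup L_4$.

Fix $z\in Z$. For $j=2,3,4$, take a witness for $(p_j,z)$ in the first family, and add a constant to get an affine function $f_j$ with $f_j(z)=0$. Then $f_j\ge0$ on $Z\cup A_2\cup A_3\cup A_4$. Moreover, $f_j$ is a positive constant on $L_j$, and this constant is the maximum of $f_j$ on $A_2\cup A_3\cup A_4$.

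\medskip
{\bf Step 1.} We show that $z\in H_0$. We have $f_3(p_3)\ge f_3(p_4)$ and $f_4(p_3)\le f_4(p_4)$. So some convex combination $f=\lambda f_3+(1-\lambda)f_4$ takes the same value $\kappa$ at $p_3$ and $p_4$. This value is at least $\lambda f_3(p_3)$ and at least $(1-\lambda)f_4(p_4)$, so $\kappa>0$. Since $L_3\parallel L_4$, the function $f$ equals $\kappa$ on both lines, and hence on $H_1$. Thus $f=\kappa+\mu(\zeta-1)$ for some real $\mu$. From $f(z)=0$ and $\zeta(z)\le1$ we get $\mu>0$. Now $f(z)\le f(p_2)$ gives $\zeta(z)\le0$, and so $\zeta(z)=0$.

\medskip
{\bf Step 2.} By Step 1, $Z\subset H_0$. The function $f_2$ is a positive constant on $L_2$, vanishes at $z$, and is non-negative on $Z$. So $z\notin L_2$, and no point of $Z$ on the same side of $L_2$ as $z$ is farther from $L_2$ than $z$ is. This holds for every $z\in Z$, including the ends of $A_1$. Hence all points of $Z$ on the same side of $L_2$ as $L_1$ lie on $L_1$.

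\medskip
{\bf Step 3.} Suppose that some $z\in Z$ lies on the other side of $L_2$. Let $a,a'$ be the ends of $A_1$, and let $b,b'$ be the ends of $A_2$. By Lemma~\ref{parallel}, the segment $A_2-A_1$ lies on the unit sphere, its length $\ell$ satisfies $\|b-b'\|<\ell\le2$, and some functional $h$ of norm one equals $1$ on it. Put $\theta=h(z-b)=h(z-b')$. Then $0<\theta\le1$.

Assume first that $\theta<1$, and consider the unit disc of the subspace $H_0-H_0$. It contains a segment of length $\ell$ on the line $\{h=1\}$ and a segment of length $2$ on the line $\{h=0\}$. By convexity, its chord on the line $\{h=\theta\}$ has length at least $\ell$. This line passes through the interior point $\theta(b-a)$, so the only unit vectors on it are the ends of the chord. But $z-b$ and $z-b'$ are distinct unit vectors on it at distance less than $\ell$, a contradiction.

So $\theta=1$, and $h(z-a)=2$. Each end $e$ of $A_3$ or $A_4$ is at distance $1$ from both $z$ and $a$, which forces $h(e)=h(a)+1$. These four ends span $H_1$. Hence $h$ is constant on $H_1$, and therefore on $H_0$. This contradicts $h(b-a)=1$.

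\medskip
We have shown that $Z\subset L_1$. Any three points of $B_1$ belong to some choice of $Z$, so $B_1$ is collinear. By symmetry, so is every $B_i$. The line of $B_i$ contains $A_i$, so it is $L_i$, and the four lines are arranged as claimed. \qed

\subsection{Proof of Theorem~\ref{exact}}\label{s24}

Let $s$ be as in Theorem~\ref{rigid}, let $\delta=1/(1000s)$, and let $n$ be large in terms of $s$. Let $G$ be the unit distance graph of $n$ points in a three-dimensional normed space. When counting diameters, we scale the set to have diameter $1$. We may assume that $G$ has at least $T(n,4)$ edges.

\medskip
{\bf Step 1.} We find the four lines. The graph $G$ contains no $K_{1,s,s,s,s}$. Indeed, suppose that it has one with classes $\{z\},B_1,\dots,B_4$. By Theorem~\ref{rigid}, the set $B_1\cup\{z\}$ is collinear. But a line through $z$ contains only two points at distance $1$ from $z$.

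By Theorem~\ref{ES}~(ii), there is a balanced partition of the points into four parts such that at most $\delta^2n^2$ pairs from different parts are non-adjacent. Call a point \emph{typical} if it has at most $\delta n$ non-neighbours outside its own part. At most $2\delta n$ points are not typical. Let $U_i$ be the set of typical points in part $i$, so that $0.24n\le|U_i|\le\lceil n/4\rceil$. The following holds, as do its versions with the indices permuted.

\begin{quote}
$(*)$ Let $B_1\subset U_1$ have $s$ points, and let $U'_j\subset U_j$ have at least $n/10$ points for $j=2,3,4$. Then there are $s$-point sets $B_j\subset U_j'$ such that any two points from different sets among $B_1,\dots,B_4$ are adjacent.
\end{quote}

Indeed, we can choose the points one by one, since the points chosen earlier exclude at most $4s\delta n+s<n/10$ candidates. By $(*)$ and Theorem~\ref{rigid}, any $s$ points of $U_i$ are collinear. So $U_i$ lies on a line $L_i$, and we may assume that $L_1,\dots,L_4$ are labelled as in Theorem~\ref{rigid}. In particular, these lines are pairwise disjoint.

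Call a point \emph{good} if its degree is larger than $0.71n$. All typical points are good. A good point $z$ has at least $n/10$ neighbours in each of some three sets $U_j$, since otherwise its degree would be at most $2\lceil n/4\rceil+n/5+2\delta n<0.71n$. Say these sets are $U_2,U_3,U_4$. Apply $(*)$ with $U'_j$ equal to the set of neighbours of $z$ in $U_j$. Theorem~\ref{rigid}, applied to $B_1\cup\{z\},B_2,B_3,B_4$, gives $z\in L_1$. Then $z$ has at most two neighbours in $U_1$. So the number of its non-neighbours in $U_2\cup U_3\cup U_4$ is at most
\[3\lceil n/4\rceil-(0.71n-2-2\delta n)<0.05n.\]

Let $V_i\supset U_i$ be the set of good points on $L_i$. We have shown that $V_1,\dots,V_4$ partition the good points, and that
\begin{equation}\label{common}
\text{any two points of $V_i$ have at least two common neighbours in $V_j$, for all $j\ne i$.}
\end{equation}

\medskip
{\bf Step 2.} We study the edges inside the sets $V_i$. Each $L_i$ is parallel to another of the lines. So, by \eqref{common} and Lemma~\ref{parallel}, any two points of $V_i$ are at distance less than $2$. Hence the edges inside $V_i$ form a matching.

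\begin{cla}\label{long}
Let $a,a'\in V_i$ and $b,b'\in V_j$, where $i\ne j$, $\|a-a'\|>1$ and $\|b-b'\|=1$. Then at least one of the pairs $ab,ab',a'b,a'b'$ is not an edge.
\end{cla}

\begin{proof}
If $L_i\parallel L_j$, this follows from Lemma~\ref{parallel}. Otherwise we may assume that $i=1$ and $j=3$, and we show that such points do not exist at all.

By \eqref{common} and Lemma~\ref{parallel}, there are functionals $x$ and $y$ of norm one with $x=1$ on $L_3-L_4$ and $y=1$ on $L_1-L_2$. Let $W$ be the two-dimensional subspace parallel to the two planes of Theorem~\ref{rigid}. The kernels of $x$ and $y$ in $W$ are the directions of $L_3$ and $L_1$, so $x$ and $y$ are coordinates on $W$. Put
\[\alpha=|x(a-a')|>0,\qquad \beta=|y(b-b')|>0.\]
Let $e_3\in V_3$ and $e_4\in V_4$ be common neighbours of $a$ and $a'$. Since $x(e_3-e_4)=1$ and $x$ has norm one, both $x(a)$ and $x(a')$ lie in $[x(e_4),x(e_3)]$. So $\alpha\le1$, and in the same way $\beta\le1$.

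Let $\varphi=\xi x+\eta y$ be any functional of norm one on $W$, and let $e_2\in V_2$ be a common neighbour of $a$ and $a'$. The unit vectors $a-e_2$ and $a'-e_2$ lie in $W$ and have $y=1$. Their $x$-coordinates lie in $[-1,1]$ and differ by $\alpha$. So one of these coordinates is at least $\alpha-1$, and the other is at most $1-\alpha$. Hence $|\varphi|\ge|\eta|-(1-\alpha)|\xi|$ at one of the two vectors. This gives the first of the inequalities
\begin{equation}\label{xieta}
|\eta|\le1+(1-\alpha)|\xi|,\qquad |\xi|\le1+(1-\beta)|\eta|.
\end{equation}
The second follows in the same way from a common neighbour of $b$ and $b'$ in $V_4$.

Choose $\varphi$ with $\varphi(a-a')=\|a-a'\|$. Then $\alpha|\xi|=\|a-a'\|\ge1$, so the first inequality in \eqref{xieta} gives $|\eta|\le|\xi|$. Since $\beta\le1$, the second then gives $\beta|\xi|\le1$. Thus $\|a-a'\|\le\alpha/\beta$. As $\|b-b'\|\ge1$, the symmetric argument gives $\|b-b'\|\le\beta/\alpha$. Hence $\|a-a'\|\,\|b-b'\|\le1$, a contradiction.
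\end{proof}

{\bf Step 3.} We count the edges. Let $n_i=|V_i|$ and $n'=n_1+\dots+n_4\ge(1-2\delta)n$. Let $G'$ be the subgraph induced by the good points.

If each $V_i$ contains at most one edge, then $G'$ has at most $T(n',4)+4\le\Phi(n')$ edges. Two different edges on a line always give two points at distance larger than $1$, so this is the only case when the set has diameter $1$.

Otherwise, say $V_1$ contains two edges, and fix $a,a'\in V_1$ with $\|a-a'\|>1$. By Claim~\ref{long}, every edge inside $V_2$, $V_3$ or $V_4$ has an end that is non-adjacent to $a$ or to $a'$. These edges are pairwise disjoint, so they give distinct non-adjacent pairs. Hence the number of edges of $G'$ is at most
\[\sum_{i<j}n_in_j+\lfloor n_1/2\rfloor\le\Phi(n').\]
The last inequality is clear if $n_1\le\lceil n'/4\rceil$. If $n_1$ is larger, then some $n_j\le n_1-2$. Moving one unit from $n_1$ to $n_j$ does not decrease the left-hand side, and we repeat this until $n_1=\lceil n'/4\rceil$.

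Finally, the points that are not good are incident to at most $0.71n(n-n')$ edges. On the other hand, $T(k+1,4)-T(k,4)\ge 3k/4>0.71n$ for all $k\ge n'$. Therefore $G$ has at most $\Phi(n)$ edges, and at most $T(n,4)+4$ edges if the set has diameter $1$. Both inequalities are strict unless $n'=n$, in which case all the points lie on $L_1\cup\dots\cup L_4$. \qed

\subsection{Proof of Theorem~\ref{mid}}\label{s25}

Take $s$ from Lemma~\ref{flatten} for $d=3$ and $m=4$. Suppose that $K_{s,s,s,s}$ is placed in $\R^3$ with convexly independent edge midpoints. By Lemma~\ref{flatten}, there is an admissible family of type $+$ that consists of four flat classes, with ends in the original classes. Let $p_i$ be their centres and $v_i$ their directions. The witnesses $w_{ij}=w_{ji}$ for the pairs of centres satisfy
\begin{equation}\label{top}
w_{ij}(v_i)=w_{ij}(v_j)=0,\qquad \max\{w_{ij}(p_k),w_{ij}(p_l)\}<\min\{w_{ij}(p_i),w_{ij}(p_j)\}
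\end{equation}
whenever $\{i,j,k,l\}=\{1,2,3,4\}$.

No two of the directions are parallel, since otherwise four of the edge midpoints would be collinear. So $w_{ij}=\lambda_{ij}\det(v_i,v_j,\cdot)$ with $\lambda_{ij}\ne0$. If we keep the $p_i$ and the $\lambda_{ij}$ fixed and perturb the $v_i$ slightly, then \eqref{top} remains true. We may therefore assume that any three of the $v_i$ are linearly independent. After multiplying them by non-zero numbers, we may also assume that $v_1+v_2+v_3+v_4=0$.

Every point of $\R^3$ can be written as $\sum_k x_kv_k$, and the coefficients are unique up to a common additive constant. So $x_k-x_l$ is a well-defined non-zero functional. It vanishes on $v_i$ and $v_j$, and hence is proportional to $w_{ij}$. Write $p_t=\sum_k q_k(t)v_k$, and put $\Delta_{kl}=q_k-q_l$. By \eqref{top}, for each pair $\{k,l\}$ exactly one of the functions $\Delta_{kl}$ and $\Delta_{lk}=-\Delta_{kl}$ is larger at both $k$ and $l$ than at each of the other two indices. We write $k\to l$ if this function is $\Delta_{kl}$. This defines a tournament on $\{1,2,3,4\}$. Up to isomorphism there are four such tournaments, and we treat them in two cases.

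\medskip
{\bf Case 1:} the tournament is transitive or strongly connected. In both situations we can label its vertices so that
\[1\to2\to3\to4,\qquad 1\to3,\qquad 2\to4;\]
only the direction of the remaining edge differs. We have $\Delta_{13}(3)>\Delta_{13}(2)$ and $\Delta_{12}(3)<\Delta_{12}(2)$. Since $\Delta_{23}=\Delta_{13}-\Delta_{12}$, this gives $\Delta_{23}(3)>\Delta_{23}(2)$. We also have $\Delta_{24}(2)>\Delta_{24}(3)$ and $\Delta_{34}(2)<\Delta_{34}(3)$. Since $\Delta_{23}=\Delta_{24}-\Delta_{34}$, this gives $\Delta_{23}(2)>\Delta_{23}(3)$, a contradiction.

\medskip
{\bf Case 2:} the tournament is a cyclic triangle together with a source or a sink. Replacing every $q_k$ by $-q_k$ reverses all the edges. So we may assume that $4$ is a source and that $1\to2\to3\to1$. For $k=1,2,3$, put $\tau_k=\Delta_{4k}(k)-\Delta_{4k}(4)$. Let $k\to l$ be an edge of the triangle. Using $\Delta_{kl}=\Delta_{4l}-\Delta_{4k}$ and $\Delta_{4l}(k)<\Delta_{4l}(l)$, we get
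\[0<\Delta_{kl}(k)-\Delta_{kl}(4)=\Delta_{4l}(k)-\Delta_{4l}(4)-\tau_k<\tau_l-\tau_k.\]
Hence $\tau_1<\tau_2<\tau_3<\tau_1$, a contradiction.

\medskip
This proves the first statement. The upper bound on $E_3(n)$ follows from Theorem~\ref{ES}~(i), and the lower bound is in Theorem~\ref{known2}. \qed

\section{Concluding remarks}

We have not settled Conjecture~\ref{brass} for $d\ge4$. By Theorem~\ref{density}, finding the leading terms of $u_d(n)$ and $D_d(n)$ is now equivalent to a question about at most $2^d$ segments.

\begin{prb}
Determine $\sigma(d)$ for $d\ge4$. In particular, is $\sigma(4)=8$?
\end{prb}

The constant $s$ in Lemma~\ref{flatten} comes from an iterated pigeonhole argument. As a result, $n_0$ in Theorem~\ref{main} is very large, and $c$ is very small. The formula for $D_3(n)$ is conjectured in \cite{MMNST} for every $n>8$, and our proof says nothing about small $n$. For midpoints we have no analogue of Theorem~\ref{rigid}, and the second term remains unknown.

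\begin{prb}
Determine the order of magnitude of $E_3(n)-n^2/3$.
\end{prb}

\end{document}
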